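\documentclass[12pt]{article}
\title{Birational geometry of symplectic resolutions and orbifold cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Exam}[Thm]{Example}
\def\C{{\mathbf C}}
\def\Q{{\mathbf Q}}
\def\PP{{\mathbf P}}
\def\OO{{\mathcal O}}
\def\Spec{\operatorname{Spec}}
\def\ord{\operatorname{ord}}

\begin{document}
\maketitle

Let $Y=\Spec R$ be a normal affine complex variety of dimension $2n$. By a {\em resolution} of $Y$ we always mean a projective birational morphism $\pi:X\to Y$ from a smooth variety with a symplectic form $\omega$. We say that $Y$ has {\em weight one} if $R=\bigoplus_{k\ge0}R_k$ is graded so that $\omega$ has weight $1$. It is {\em conical} if moreover $R_0=\C$. The basic example is the Stein factorization $T^*(G/P)\to\tilde{\OO}$ of a Springer map. Gradings of weight one also exist on all Nakajima quiver varieties, on toric hyperk\"ahler varieties, on Slodowy slices to even nilpotent elements, on slices in affine Grassmannians, and on symplectic quotients $V/\Gamma$ with $-1\in\Gamma$.

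Fu [Fu] proved that every resolution of a nilpotent orbit closure is a cotangent bundle $T^*(G/P)$. Namikawa [Na 1] proved the same for $\tilde{\OO}$ and described the flops between these bundles. It is natural to ask what all the other symplectic resolutions are. In dimension four, the small ones were classified in [W-W] and the movable cone was studied in [A-W]. There are also lists inside particular families ([Be], [Nag], [L-S]). In every dimension, there are finitely many conical symplectic varieties once the degrees of the generators are bounded [Na 3].

This paper extends the theorems of Fu and Namikawa to all resolutions of weight one, and deduces that in each dimension the conical ones form finitely many series.

The flag variety has to be replaced by an orbifold in the sense of [Ca]. This is a smooth variety $M$ with a divisor $\Delta=\sum(1-1/m_i)E_i$. Let $S(M,\Delta)$ be the algebra of those functions on $T^*M$ which remain regular on the cotangent bundle of a local cover ramified to order $m_i$ along $E_i$ (see (P.3)).
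\vspace{0.2cm}

The structure theorem (Theorem 1.3) says: {\em if $Y$ has weight one and has a resolution, then $R=S(M,\Delta)$ for such a pair. Every resolution of $Y$ is isomorphic in codimension one to the resolved cotangent bundle of this orbifold.}
\vspace{0.2cm}

The finiteness theorem (Theorem 2.4) says: {\em for each $n$ there are finitely many arrangements $(M;E_1,\dots,E_k)$ of divisors on rigid weak Fano $n$-folds, such that every conical $Y$ of weight one and dimension $2n$ with a resolution comes from one of them by a choice of the orders $m_i$. For each arrangement, the orders that occur form a finite union of boxes $\{1\le m_i\le b_i\}$, where $b_i\le\infty$.}
\vspace{0.2cm}

For $n=1$ the arrangement is three points on $\PP^1$, the condition is $\sum 1/m_i>1$, and we get the ADE list. For $n=2$ we prove in Theorem 3.1 that $M$ is a del Pezzo surface of degree at least $5$. The curve $\bigcup E_i$ has only nodes, tacnodes and cusps, with restricted orders, and a graph attached to $(M,\Delta)$ is a Dynkin diagram. Corollary 3.3 gives the complete list for Picard number at most two.

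The proofs go as follows. It is well known that $X$ contains the cotangent bundle of a fixed component as a dense open set (cf. [Fu], [Ka 2], [Zi]). The point is to understand the complement. We show that its divisors form chains over divisors of the fixed component, like the legs of a star-shaped Dynkin diagram (Lemma 1.1). The last divisor of a chain can always be removed after flops, and what remains is again a resolution (Proposition 2.1). The vanishing of $H^1(X,\OO_X)$ then shows that each $E_i$ is rigid relative to the others (Lemma 2.3).

The opposite question, of when the symmetric tensors on a given manifold define a symplectic variety, was studied by Fu and Liu [F-L]. Our use of log Fano structures follows that paper and [Na 3].

Two things are not done here. We do not treat varieties having no grading of weight one. We also do not compute the full list of arrangements and boxes for $n\ge2$.
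\vspace{0.3cm}

{\bf Preliminaries}
\vspace{0.2cm}

(P.1) {\em Resolutions}: We use the following known facts.

(a) $Y$ has canonical Gorenstein singularities, $H^1(X,\OO_X)=0$, and $\pi$ is semismall. If $D$ is an exceptional prime divisor, then $\dim\pi(D)=2n-2$. At a general point of $\pi(D)$, the map $\pi$ is formally the product of a symplectic manifold and the minimal resolution of an ADE singularity. Hence, on every subvariety of $D$ dominating $\pi(D)$, the form $\omega$ is generically the pull-back of a symplectic form on $\pi(D)$. In the conical case $H^{\mathrm{odd}}(X,\Q)=0$. See [Ka 1], [Wi].

(b) Let $C_D$ be a component of a general fiber of $D\to\pi(D)$, and consider the matrix $-(D\cdot C_{D'})$ indexed by the exceptional divisors. Every principal submatrix whose diagonal entries equal $2$ is a Cartan matrix of finite type ([Wi]; cf. [A-W], Section 4).

(c) $Y$ has finitely many resolutions, and they are isomorphic in codimension one. We identify their divisors. Every movable divisor is nef on one of them, and nef divisors are semiample. This follows from [BCHM] and [Na 2], Corollary 31, which says that if one $\Q$-factorial terminalization of an affine symplectic variety is smooth, then all are.
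\vspace{0.2cm}

(P.2) {\em Cells}: From now on $Y$ has weight one and has a resolution. The $\C^*$-action lifts to every resolution $X$. Contracting $\omega$ with the Euler vector field gives a $1$-form $\theta$ with $d\theta=\omega$. Every $x\in X$ has a limit $x_0=\lim_{t\to0}t\cdot x$. We write $x_\infty$ for the opposite limit when it exists.

For a connected component $F$ of the fixed locus, the {\em cell} $X_F=\{x;\ x_0\in F\}$ is an affine space bundle over $F$ [BB]. The form $\omega$ pairs the tangent weights $a$ and $1-a$. So if $F$ has $j$ negative weights, then $X_F$ has codimension $j$. It has local coordinates of weight $0$ ($n-j$ times), weight $1$ ($n-j$ times), and weight $\ge2$ ($j$ times).

Exactly one component has $j=0$. We call it the {\em sink} $M_X$. It is smooth and projective over $\Spec R_0$. Its cell is a vector bundle, which $\theta$ identifies with $T^*M_X$.

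Let $H$ be a linearized very ample line bundle. For a fixed point $q$, let $w(q)$ be the weight of the homogeneous sections of $H$ not vanishing at $q$. Among the homogeneous sections not vanishing at $x$, the least weight is $w(x_0)$. The greatest is $w(x_\infty)$, if $x_\infty$ exists. Moreover
\begin{equation}
x\in\overline{X_F}\ \Longrightarrow\ w(x_0)\ge w(F),\quad\text{with equality only if }x\in X_F.
\end{equation}
Indeed, sections of weight $<w(F)$ vanish on $\overline{X_F}$, and $x\mapsto x_0$ is a morphism on the open subset of $\overline{X_F}$ where equality holds.

If $Z\subset X$ is a closed union of cells of codimension $\ge2$, then the weight one part of $H^1$ of the complement vanishes:
\begin{equation}
H^1(X\setminus Z,\OO)_1=0.
\end{equation}
In fact this group embeds in $H^2_Z(\OO_X)$, which is filtered by subquotients of the groups $H^2_{X_F}(\OO_X)$. Only cells of codimension two contribute. Such a cell is locally given by $u_1=u_2=0$ with $u_i$ of negative weight. Its local cohomology is spanned by the classes $f/(u_1^au_2^b)$, with $a,b\ge1$ and $f$ a function on the cell. All of these have weight $\ge2$.
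\vspace{0.2cm}

(P.3) {\em Orbifold tensors}: Let $K$ be a function field of dimension $n$. Put $A_K=\mathrm{Sym}_K\mathrm{Der}(K)$, the graded ring of the generic fiber of the cotangent bundle. The prime divisors of $\Spec A_K$ are called {\em horizontal}.

Let $E$ be a prime divisor on a model of $K$. Near a general point of $E$, choose an affine open set $U$ with \'etale coordinates $x_1,\dots,x_{n-1},y$ such that $E=\{y=0\}$. Write the tautological form as $\sum\xi_idx_i+\eta\,dy$, and put $h=y\eta$. Let $U_e\to U$ be the cover $y=t^e$. Then $T^*U_e$ has coordinates $x,t,\xi,\tau$, where $\tau=et^{e-1}\eta$ and $h=t\tau/e$. The order of vanishing along $\{t=0\}\subset T^*U_e$ defines a valuation
\begin{equation}
v_{E,e}\Big(\sum a_{I,j}\,\xi^Ih^j\Big)=\min\,(e\cdot\ord_Ea_{I,j}+j),\qquad a_{I,j}\in K.
\end{equation}
By (3), if $f\in A_K$ and $v_{E,e}(f)\ge0$, then $v_{E,e'}(f)\ge0$ for $1\le e'\le e$.

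Let $M$ be a smooth model of $K$ and let $\Delta=\sum(1-1/m(E))E$, where $m(E)=1$ for almost all $E\subset M$. Define
$$S(M,\Delta)=\{f\in A_K;\ v_{E,m(E)}(f)\ge0\text{ for all prime divisors }E\subset M\}.$$
Take $U$ as above, meeting no other component of $\Delta$, and put $m=m(E)$. Then $\Spec S(U,\Delta)=T^*U_m/\mu_m$. This variety is \'etale over $\C^{2n-2}\times\{yz=h^m\}$, where $z=y^{m-1}\eta^m=(\tau/m)^m$. Let $\tilde U$ be its minimal resolution. The exceptional divisors of $\tilde U$ form a chain of type $A_{m-1}$, with valuations $v_{E,1},\dots,v_{E,m-1}$. The proper transform of $\{t=0\}$ has valuation $v_{E,m}$. In particular, $\omega^n$ has order zero along every $v_{E,e}$.

The varieties $\tilde U$ glue over the complement of the singular locus of $\mathrm{Supp}\,\Delta$. We call the result the {\em resolved cotangent bundle} of $(M,\Delta)$.

\section{}

\begin{Def}
Let $m$ be a function from the prime divisors over $K$ to $\mathbf Z_{\ge0}$. Suppose that $\C(Y)$ is identified with the fraction field of $A_K$, compatibly with $\theta$ and the $\C^*$-action. We say that $Y$ has {\em type} $(K,m)$ if the prime divisors on its resolutions are exactly the horizontal divisors, together with divisors $D_{E,e}$ with valuations $v_{E,e}$ for $1\le e\le m(E)$.
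\end{Def}

In this case $R$ consists of those $f\in A_K$ with $v_{E,m(E)}(f)\ge0$ whenever $m(E)\ge1$. Birational varieties share all but finitely many prime divisors. So, for any model of $K$, we have $m=1$ on almost all of its prime divisors, and $m=0$ on almost all other divisors over $K$.

\begin{Lem}
Let $X$ be a resolution of $Y$ and put $K=\C(M_X)$. Then $Y$ has type $(K,m)$ for some $m$.
\end{Lem}

{\em Proof}. The prime divisors meeting $T^*M_X$ are the horizontal ones and those with valuation $v_{E,1}$, $E\subset M_X$. Let $D$ be one of the finitely many others, and put $v=\ord_D$.

Suppose that $v$ is trivial on $K$. Local coordinates $x_1,\dots,x_n$ on $M_X$ are then algebraically independent on $D$. So the $dx_i$ are part of a basis of $\Omega^1_X$ at the generic point of $D$. Since $\theta=\sum\xi_idx_i$ is regular there, so are the $\xi_i$. Then $v$ has a center on $T^*M_X$, a contradiction.

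Thus $v|_K$ is non-trivial. By Abhyankar's inequality, its residue field has transcendence degree $n-1$. Hence $v|_K=e\cdot\ord_E$ for a prime divisor $E$ over $K$ ([K-M], Lemma 2.45). Use the coordinates of (P.3). On an \'etale neighborhood of a general point of $D$ we can write $y=t^e$, where $t$ is an equation of $D$. The forms $dx_1,\dots,dx_{n-1},dt$ are part of a basis of $\Omega^1_X$ there. Since $\theta=\sum\xi_idx_i+\tau\,dt$ is regular, so are $\xi_i$ and $\tau$. Since
$$\omega=\sum d\xi_i\wedge dx_i+d\tau\wedge dt$$
is non-degenerate, $x,t,\xi,\tau$ are \'etale coordinates. Therefore $v=v_{E,e}$.

Finally, suppose that $v_{E,e}$ is a divisor on $X$, and let $1\le e'<e$. As $R\subset A_K$, the valuation $v_{E,e'}$ is non-negative on $R$ by (3). So it has a center on $X$. Its discrepancy is zero and $X$ is smooth. Hence the center is a divisor. Q.E.D.
\vspace{0.2cm}

Some $E$ with $m(E)\ge1$ may be exceptional over $M_X$. This can be corrected by flops. For a general very ample divisor $A$ on a model of $K$, we write $A_X$ for the sum of the $D_{E,1}$ over the components $E$ of $A$.

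\begin{Prop}
Let $Y$ have type $(K,m)$.

(1) There is a resolution whose sink is a model of $K$ having as prime divisors exactly the $E$ with $m(E)\ge1$.

(2) Let $M$ be any normal $\Q$-factorial model of $K$, projective over $\Spec R_0$, with exactly these prime divisors. Let $A$ be a general very ample divisor on $M$. Let $G\ge0$ be a divisor supported on the $D_{E,e}$ with $e\ge2$. Then $A_X$ is movable, and $M$ is the sink of every resolution on which $A_X+G$ is nef. In particular $M$ is smooth.
\end{Prop}

{\em Proof}. If $m(E)\ge1$, then $\ord_E\ge0$ on $R_0$. So there is a normal model $M'$ of $K$, projective over $\Spec R_0$, on which all such $E$ are divisors. For (1) take any such $M'$ and put $G=0$. For (2) take $M'=M$.

Let $V\subset K$ be a very ample linear system on $M'$ such that $1\in V$ corresponds to the general member $A$. For $f\in K$ we have $v_{E,e}(f)=e\cdot\ord_Ef$. Hence $V\subset H^0(X,A_X)$, and a general element of $V$ has polar divisor $A_X$. So $A_X$ is movable.

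Take a resolution $X$ on which $L=A_X+G$ is nef, and take $k$ such that $kL$ is globally generated. Regard the sections of $kL$ as rational functions. They have no horizontal poles, so they lie in $A_K$. Thus their weights are $\ge0$, and those of weight zero lie in $K$.

Let $s$ be a homogeneous section generating $kL$ at a point of $M_X$. Then $1/s$ is regular at this point of $T^*M_X$, so it has weight $\ge0$. Hence $s$ has weight zero. Therefore the sections of weight zero define a morphism
$$\varphi:M_X\to\PP^N\times\Spec R_0.$$
Their ratios are invariant and regular at a general point of $M_X$, so they lie in $\C(M_X)$. They generate $K$. Since $K$ is algebraically closed in $\C(X)$ and both fields have dimension $n$, we get $K=\C(M_X)$.

Every prime divisor of $M_X$ has $m\ge1$, because $T^*M_X\subset X$. Conversely, let $m(E)\ge1$, and choose $f\in V$ generating $L$ at the generic point of $D_{E,1}$. For the sections $s$ of weight zero, the functions $s/f^k$ are regular along $E$, and their restrictions generate $\C(E)$. So the center of $E$ on $\varphi(M_X)$ has dimension $n-1$. Hence $E$ is a divisor on $M_X$. This proves (1).

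In case (2), the sections of weight zero form $H^0(M,kA)$. So $\varphi$ is a small birational morphism onto $M$. It is an isomorphism because $M$ is $\Q$-factorial. Q.E.D.
\vspace{0.2cm}

For $M$ as in (2), put $\Delta=\sum(1-1/m(E))E$. We say that $(M,\Delta)$ {\em presents} $Y$.
\vspace{0.2cm}

{\bf Observation 1}. Let $(M,\Delta)$ present $Y$, and let $X$ be a resolution on which $A_X$ is nef. Then the projection of $T^*M$ extends to a morphism $p:X\setminus B\to M$, where $B$ is a closed union of cells of codimension $\ge2$. If $U\subset M$ is the complement of an ample divisor, then $p^{-1}(U)$ is a resolution of $\Spec S(U,\Delta)$.
\vspace{0.2cm}

{\em Proof}. Take $k$ large and divisible. Let $B$ be the base locus of the weight zero sections of $kA_X$, and let $p$ be the map they define. The set $B$ is closed and invariant, and contains no divisor.

If $kA_X$ has weight zero along $F$, then $F$ misses $B$, and hence so does $X_F$. Otherwise, let $s$ be a homogeneous section generating $kA_X$ at a point of $F$. It has positive weight. For $s'$ of weight zero, the function $s'/s$ has negative weight, so it vanishes on the cell. Thus $X_F\subset B$.

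Finally, $p^{-1}(U)$ is the non-vanishing locus of a section of a semiample line bundle. So it is projective over the spectrum of its ring of functions. Its prime divisors are the horizontal ones and the $D_{E,e}$ with $E\cap U\ne\emptyset$. Hence this ring is $S(U,\Delta)$. Q.E.D.
\vspace{0.2cm}

For small $U$ as in (P.3), the only resolution of $\Spec S(U,\Delta)$ is $\tilde U$. We have proved:

\begin{Thm}
Let $Y=\Spec R$ have weight one and have a resolution. Then there are a smooth variety $M$, projective over $\Spec R_0$, and a divisor $\Delta=\sum(1-1/m_i)E_i$ such that $R=S(M,\Delta)$ as graded Poisson algebras. One resolution of $Y$ contains the resolved cotangent bundle of $(M,\Delta)$ as an open set whose complement has codimension $\ge2$. All other resolutions are obtained from it by flops.
\end{Thm}

\begin{Exam}
The Springer case is $(G/P,0)$. Let $S$ be the minimal resolution of the Kleinian singularity with legs $(m_1,m_2,m_3)$. Then $\mathrm{Hilb}^n(S)$ corresponds to $M=\mathrm{Sym}^n\PP^1=\PP^n$. The discriminant has order $2$, and three osculating hyperplanes of the rational normal curve have orders $m_1,m_2,m_3$.
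\end{Exam}

\section{}

We first show that every chain $D_{E,1},\dots,D_{E,m(E)}$ can be shortened.

\begin{Prop}
Let $Y$ have type $(K,m)$, let $m(E)\ge1$, and put $D=D_{E,m(E)}$. Then $D$ is movable. If $D$ is nef on the resolution $X$, then $X\setminus D$ is a resolution of a variety of weight one. Its type is obtained from $(K,m)$ by lowering $m(E)$ by one.
\end{Prop}

{\em Proof}. Since $Y$ is affine, a non-exceptional prime divisor is movable. Suppose that $D$ is exceptional, and work on the resolution of Observation 1.

On a cell of codimension two, every non-zero homogeneous form of top degree has weight $\ge n+2$, by (P.2). So $\omega^{n-1}$ vanishes on such a cell. By (P.1)(a), $D\cap B$ does not dominate $\pi(D)$. Hence a general point of $D$ lies on a complete irreducible curve $C\subset D\setminus B$ contracted by $\pi$.

The curve $C$ is tangent to the kernel of $\omega|_D$. In the coordinates $x,\xi,\tau$ on $\{t=0\}$, this kernel is spanned by $\partial/\partial\tau$. So $p(C)$ is a general point of $E$, and $C\subset\tilde U$. But the regular function $z$ of (P.3) is not constant on $C$. This is a contradiction.

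If $D$ is nef on $X$, it is semiample. So $X\setminus D$ is projective over the spectrum of its ring of functions. This ring lies between $R$ and $A_K$, which gives the remaining assertions. Q.E.D.
\vspace{0.2cm}

In the rest of the paper $Y$ is conical. A pair $(M,\Delta)$ with $M$ projective is called {\em admissible} if it presents some $Y$. Propositions 2.1 and 1.2 give the following.
\vspace{0.2cm}

{\bf Observation 2}. An admissible pair remains admissible when some orders $m_i$ are lowered. If $M\dashrightarrow M'$ is a birational contraction to a normal $\Q$-factorial projective variety, then $M'$ is smooth, and it is admissible with the image of $\Delta$.

\begin{Prop}
Let $(M,\Delta)$ present $Y$.

(1) There is $\Theta\ge\Delta$ such that $(M,\Theta)$ is klt and $-(K_M+\Theta)$ is ample.

(2) $H^1(M,T_M)=0$.

(3) After a small modification of $M$, which still presents $Y$, the divisor $-K_M$ is nef and big.
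\end{Prop}

{\em Proof}. (1): Choose $g\in K$ whose divisor of zeros is a general very ample divisor $A$. Write $g=f_1/f_2$ with homogeneous $f_i\in R$. Then $f_1$ vanishes over $A$. Let $f_0\in R_N$ be general, with $N$ large and divisible. Put $f=f_0^af_1$ and $d=\deg f$. For $a\gg0$, the pair $(Y\setminus\{0\},\frac nd\,\mathrm{div}f)$ is klt.

On $P=(T^*M\setminus M)/\C^*$ put $B_P=\frac nd\,\mathrm{div}f$. Then $B_P\ge0$ and $K_P+B_P\sim_\Q0$. Let $s$ be a rational function of weight one. The invariant form $\Omega=(\omega^n)^{\otimes d}/f^n$ is the product of $(ds/s)^{\otimes d}$ and a $d$-canonical form on $P$ with divisor $-dB_P$.

Let $v$ be an invariant divisorial valuation of $\C(Y)$ which restricts to $r\cdot\ord_G$ on $\C(P)$, with $r>0$. It is monomial in $s$ and a local equation of $G$. Hence its log discrepancy with respect to $\Omega$ is $r$ times the log discrepancy $a(G;P,B_P)$. Every $G$ arises from such a $v$ with center on $Y\setminus\{0\}$, by a suitable choice of $v(s)$. Therefore $(P,B_P)$ is klt.

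Now take $v=v_{E,m(E)}$. Its log discrepancy is at most $1$, and $v(y)=m(E)$. So the log canonical threshold of $y$ over the generic point of $E$ is at most $1/m(E)$. Thus the discriminant $B_M$ of $(P,B_P)\to M$ satisfies
$$B_M\ge\Delta+\tfrac nd A.$$
The canonical bundle formula [Am] gives $K_M+B_M+J\sim_\Q0$. Here $J$ is the push-forward of a nef divisor on a higher model, on which the discriminant is sub-klt. So for small $\epsilon>0$ we can replace $J+\epsilon A$ by an effective divisor $J'$ such that $\Theta=B_M-2\epsilon A+J'$ is a klt boundary. Then $\Theta\ge\Delta$ and $-(K_M+\Theta)\sim_\Q\epsilon A$.

(2): The pair $(M,0)$ is admissible. In a corresponding resolution with sink $M$, the complement of $T^*M$ contains no divisor. So $H^1(M,T_M)=H^1(T^*M,\OO)_1=0$ by formula (2).

(3): By (1) and [BCHM] we can run a $(-K_M)$-minimal model program, which ends with $-K$ nef and big. All varieties occurring in it are smooth, by Observation 2. An extremal divisorial contraction between smooth varieties is $K$-negative. Hence all steps are small, and Proposition 1.2 (2) applies. Q.E.D.
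\vspace{0.2cm}

The next lemma expresses the rigidity of a branch divisor.

\begin{Lem}
Let $(M,\Delta)$ be admissible, let $m(E)=2$, and put $\Delta'=\Delta-\frac12E$. Then $\Spec S(M,\Delta')$ has a resolution $X'$ with sink $M$ for which the closure $\Lambda\subset X'$ of the conormal bundle of $E_{\mathrm{reg}}$ satisfies one of the following.

(a) $\Lambda$ is an irreducible component of the central fiber of $X'$.

(b) $\Lambda$ has a dense open subset $N\setminus F$, where $N$ is a line bundle over a smooth projective variety $F$. Every function of weight one on $N\setminus F$ is the restriction of an element of $S(M,\Delta')_1$.
\end{Lem}

{\em Proof}. Put $D=D_{E,2}$. There are finitely many nef cones, and they are closed. So there is a resolution $X$ on which both $D$ and $A_X+cD$ are nef, for some $c>0$. Its sink is $M$, by Proposition 1.2. Put $X'=X\setminus D$, which is a resolution of $\Spec S(M,\Delta')$ by Proposition 2.1.

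The set $X'$ is closed under $x\mapsto x_0$, and its fixed locus is complete. So $X'$ and $D$ are both unions of cells. Let $X_F$ be the dense cell of $D$.

By (3), the functions of positive weight on $X$ vanish on the conormal bundle of $E_{\mathrm{reg}}$. So a general conormal vector $x$ has a limit $x_\infty\in X$. If $x_\infty\in X'$, the general conormal line has complete closure in $X'$. Then $\Lambda$ lies in the central fiber, whose dimension is at most $n$. This is case (a).

Suppose that $x_\infty\in D$. We claim that $x_\infty\in F$. Take $H$ and $w$ on $X$ as in (P.2). Transport $H$ to the resolution of Observation 1, which contains $\tilde U$; the sections do not change. The variety $\tilde U$ is covered by $T^*U$ and a chart with coordinates
$$x_i,\quad \xi_i,\quad u=1/\eta,\quad z=y\eta^2,$$
of weights $0,1,-1,1$. In this chart $D=\{u=0\}$, and the conormal lines are the $u$-axes.

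Let $w'$ be the weight of $H$ along the fixed locus $\{\xi=u=z=0\}$. A homogeneous section not vanishing on a $u$-axis has weight $\le w'$. One not vanishing on $D$ has weight $\ge w'$. Hence $w(x_\infty)\le w'\le w(F)$, and the claim follows from (1).

Now put $N=\{q\in X;\ q_\infty\in F\}$. This is a locally closed $n$-fold, isomorphic to the line bundle $\OO(D)|_F$. It contains the non-zero vectors of the general conormal line. So the negative weight of $F$ is $-1$. By (1) we have $N\setminus F\subset X'$, and this set is open and dense in $\Lambda$.

Locally let $u$ be an equation of $D$ of weight $-1$. A function of weight one on $N\setminus F$ has the form $a/u$, with $a$ a function on $F$. The sections of weight one of $\OO(D)|_{X_F}$ have the same description. Consider the open set $W=X'\cup X_F$ and the sequence
$$0\to\OO_W\to\OO_W(D)\to\OO(D)|_{X_F}\to0.$$
By (2) we have $H^1(W,\OO)_1=0$. So every such section is the polar part of a function of weight one on $X'$. By homogeneity, this function restricts to the given one on $N\setminus F$. Q.E.D.

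\begin{Thm}
For each $n$ there is a finite list of arrangements $(M;E_1,\dots,E_k)$ with the following properties.

(1) $M$ is a smooth projective $n$-fold with $-K_M$ nef and big and $H^1(M,T_M)=0$. The $E_i$ are prime divisors.

(2) Every conical $Y$ of weight one and dimension $2n$ with a resolution is presented by $(M,\sum(1-1/m_i)E_i)$, for a member of the list and some $m_i\ge1$.

(3) For each member, the set of admissible $(m_1,\dots,m_k)$ is a finite union of boxes $\{1\le m_i\le b_i\}$, with $b_i\le\infty$.
\end{Thm}

{\em Proof}. Choose presentations as in Proposition 2.2 (3). Smooth weak Fano $n$-folds form a bounded family [Bi]. In a smooth family, the fibers isomorphic to a given infinitesimally rigid variety form an open set. So only finitely many $M$ occur.

Fix $M$. Since $-(K_M+\Delta)$ is big and the coefficients of $\Delta$ are at least $\frac12$, the degree of $\mathrm{Supp}\,\Delta$ is bounded. By Observation 2 we may assume that all $m_i$ equal $2$, and we may remove the components one at a time. By induction on the number of components, (1) and (2) reduce to the following claim.

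{\em Fix an admissible pair $(M,\Delta')$, and let $G$ be the identity component of its automorphism group. The prime divisors $E\not\subset\mathrm{Supp}\,\Delta'$ such that $(M,\Delta'+\frac12E)$ is admissible form finitely many $G$-orbits.}

By (3), $\mathrm{Lie}(G)=S(M,\Delta')_1$. The divisors $E$ lie in finitely many linear systems. There are finitely many resolutions $X'$ of $\Spec S(M,\Delta')$, so case (a) of Lemma 2.3 holds for finitely many $E$. We discard their orbits.

Let $\mathcal E$ be any $G$-stable set of the remaining divisors, and let $T$ be an irreducible component of its Zariski closure. For each $X'$ with sink $M$, consider the closures $\Lambda_t\subset X'$ of the conormal bundles of the divisors $E_t$, $t\in T$. Over a smooth dense open subset of $T$ they form flat families with reduced fibers. Choose $t\in\mathcal E$ in this open subset, and take $X'$ from Lemma 2.3 for $E_t$.

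A tangent vector to $T$ at $t$ gives a $\C^*$-invariant normal vector field $\nu$ on the smooth locus of $\Lambda_t$. Since $\theta$ restricts to zero on $\Lambda_t$, we get a function $\theta(\nu)$ of weight one. On the conormal bundle, this function is the pairing with the normal displacement of $E_t$. By Lemma 2.3 (b), that displacement is induced by an element of $\mathrm{Lie}(G)$. Therefore the orbit $G\cdot t$ is open in $T$. Removing this orbit makes the closure of $\mathcal E$ smaller, and the claim follows by Noetherian induction.

Finally, by Observation 2 the admissible orders form a downward closed subset of $\mathbf Z_{\ge1}^k$. Such a set is a finite union of boxes, by Dickson's lemma. Q.E.D.
\vspace{0.2cm}

The complement of $T^*M$ contains $\sum(m_i-1)$ prime divisors, and $T^*M$ has no non-constant units. Hence the Picard number of a resolution is
\begin{equation}
\rho(X)=\rho(M)+\sum(m_i-1).
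\end{equation}

\section{}

Let $n=2$. To $(M,\Delta)$ we attach a graph $\mathcal D(M,\Delta)$ as follows. It has one vertex for each conic bundle $M\to\PP^1$; we denote the vertex and the fiber class by the same letter $f$. It also has a chain of $m_i-1$ vertices for each component $E_i$ of $\Delta$. The first vertex of this chain is joined to $f$ by a bond of multiplicity $E_i\cdot f$.

\begin{Thm}
Let $(M,\Delta)$ be an admissible surface.

(1) $M$ is a del Pezzo surface of degree at least $5$.

(2) Each singular point of $\mathrm{Supp}\,\Delta$ is a node, a tacnode with a branch of order $2$, or an ordinary cusp of order $2$ or $3$.

(3) $\mathcal D(M,\Delta)$ is a disjoint union of Dynkin diagrams of finite type, with the arrows omitted.

(4) Under any birational morphism $M\to\PP^2$, the image of each $E_i$ is a point, a line, a conic, a singular cubic, or a quartic with three cusps. If $M=\PP^1\times\PP^1$, each $E_i$ has bidegree $(1,0)$, $(1,1)$ or $(1,2)$, up to order.

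(5) The class group of $Y$ has rank at most one.
\end{Thm}

{\em Proof}. (1): By Proposition 2.2, $-K_M$ is nef and big. A $(-2)$-curve could be contracted to a singular $\Q$-factorial surface, contrary to Observation 2. So $M$ is del Pezzo. Since $H^1(M,T_M)=0$, we have $2K_M^2-10=\chi(T_M)\ge0$. (The same bound follows from [H-L-S].)

(2): The pair $(M,\Delta)$ is klt with standard coefficients. So it is analytically locally a quotient $\C^2/\Gamma$ with its branch divisor, where $\Gamma\subset GL(2)$ is finite. As $M$ is smooth, $\Gamma$ is a reflection group. Over this germ, $\Spec S(U,\Delta)$ is $T^*\C^2/\Gamma$, and it has a resolution by Observation 1.

A projective crepant resolution of a quotient singularity is the Proj of an algebra of valuation ideals of the crepant divisors. These ideals are homogeneous, so the resolution extends over all of $T^*\C^2/\Gamma$. By [Be], an irreducible reflection group with this property is a symmetric group, $G(m,1,r)$, or $G_4$. Thus $\Gamma$ is $\mu_a\times\mu_b$, $G(m,1,2)$, $S_3$ or $G_4$. The branch divisors are, respectively, normal crossings, a tacnode with orders $(2,m)$, a cusp of order $2$, and a cusp of order $3$.

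(3): Use the resolution of Observation 1. The smooth fibers of a conic bundle have trivial conormal bundles. These sweep out a divisor $D_f$ in $X$, ruled by complete curves of class $f$. So $D_f$ is exceptional, and $D_f\cdot f=-2$ by adjunction.

By (P.3), the $D_{E_i,e}$ with $e<m_i$ are exceptional and form a chain of type $A_{m_i-1}$. Also $D_{E_i,1}\cdot f=E_i\cdot f$. By (P.1)(b), $\mathcal D(M,\Delta)$ is obtained from a union of finite Dynkin diagrams by lowering the multiplicities of some bonds. So it is again such a union.

(4): In a finite Dynkin diagram, the bonds at a vertex have total multiplicity at most $3$. This settles the case of $\PP^1\times\PP^1$.

Let $C\subset\PP^2$ be the image of $E_i$, and assume that it has degree $a\ge2$. Let $b\ge2$ be the degree of the dual curve. By Observation 2, $(\PP^2,\frac12C)$ is admissible. Apply Lemma 2.3 to it. Then $X'=T^*\PP^2$, so we are in case (b). The curve $F$ is the conormal curve of $C$ in the flag variety, and $N=\OO(1,1)|_F$ has degree $a+b$.

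The curve $F$ is a fixed component of a resolution $X$, and $H^1(F,\Q)$ is a summand of $H^3(X,\Q)=0$. So $F=\PP^1$. Since $\mathfrak{sl}(3)\to H^0(F,N)$ is surjective, we get $a+b+1\le8$. Therefore $C$ or its dual is a conic or a rational cubic. A cuspidal cubic is self-dual, and the dual of a nodal cubic is a quartic with three cusps.

(5): The exceptional divisors are linearly independent. By formula (4) and the proof of (3), the rank of the class group is at most $\rho(M)$ minus the number of conic bundles. This difference is $0$ or $1$ for every del Pezzo surface of degree at least $5$. Q.E.D.

\begin{Exam}
Let $M$ have degree $5$. Its five conic bundles satisfy $\sum f_k=-2K_M$. So by (3) every $E_i$ is one of the ten lines. The line $\ell_{jk}$ is a section of $f_j$ and $f_k$, and is vertical for the other three. Regard it as an edge between $j$ and $k$. Then $\Delta$ must be a disjoint union of paths, and the orders along each path are one of the following.
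\begin{center}
\begin{tabular}{l|l}
orders & diagram\\ \hline
$(m)$ & $D_{m+1}$\\
$(2,2)$, $(3,2)$, $(4,2)$ & $A_5$, $D_6$, $E_7$\\
$(2,2,2)$, $(3,2,2)$ & $A_7$, $D_8$\\
$(2,2,2,2)$, $(3,2,2,2)$ & $A_9$, $D_{10}$
\end{tabular}
\end{center}
\end{Exam}

Different pairs can present the same variety. Let $C\subset\PP^2$ be a curve, and let $f$ be a function of weight $k$ on $T^*\PP^2$. By (3), $v_{C,2}(f)\ge0$ means that $f/\eta^k$ vanishes to order $\ge k$ along the conormal curve $\{\xi=y=0\}$, where $\xi$ has weight $1$ and $y$ has weight $2$. This condition depends only on the conormal curve and on the contact structure of the flag variety. The condition imposed by the blow-up of a point has the same form, for the fiber over that point. Hence projective duality identifies the algebras of $(\PP^2,\frac12C)$ and of the dual curve. It also identifies the algebra of a line with that of $(\mathbf F_1,0)$.

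Let $\Sigma\subset(\PP^1)^3$ be the closure of $\{x_1x_2x_3=1\}$. This is the del Pezzo surface of degree $6$, and $S_3$ acts on it by permuting the factors.

\begin{Cor}
The conical fourfolds of weight one having a resolution with $\rho(X)\le2$ are exactly the following.
\begin{center}
\begin{tabular}{l|l}
$(M,\Delta)$ & $Y$\\ \hline
$(\PP^2,0)$ & minimal orbit closure of $\mathfrak{sl}(3)$\\
$(\PP^1\times\PP^1,0)$ & $(\C^2/\pm1)^2$\\
$(\PP^2,\frac12\,\mathrm{line})$ & the toric hyperk\"ahler variety $\Spec S(\mathbf F_1,0)$\\
$(\PP^2,\frac12\,\mathrm{conic})$ & $\mathrm{Sym}^2(\C^2/\pm1)$\\
$(\PP^2,\frac12\,\mathrm{cuspidal\ cubic})$ & $\C^4/G_4$\\
$(\PP^2,\frac12\,\mathrm{tricuspidal\ quartic})$ & $\Spec S(\Sigma,0)/S_3$
\end{tabular}
\end{center}
\end{Cor}

{\em Proof}. By formula (4), Theorem 3.1 and projective duality, there are no other cases. The first four have their standard resolutions.

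The quotient $\C^4/G_4$ has a resolution [Be], of Picard number two. Since $-1\in G_4$, it has a grading of weight one, and $\dim R_1=1$. The cuspidal cubic is the only pair in the table with a one-dimensional automorphism group. So it presents $\C^4/G_4$.

For the last case, $\Sigma/S_3$ is a plane in $\mathrm{Sym}^3\PP^1=\PP^3$. The branch curve is the discriminant, a quartic with three cusps, and it has order $2$. So the algebra is $S(\Sigma,0)^{S_3}$.

Let $X_\Sigma$ be the toric hyperk\"ahler manifold [B-D] defined by the six lines bounding the anticanonical hexagon of $\Sigma$. Its fixed locus consists of the sink $\Sigma$ and six isolated points, the tips of the hexagram. So $X_\Sigma$ is a resolution of $\Spec S(\Sigma,0)$.

The group $S_3$ acts on $X_\Sigma$ and permutes the six points freely. Hence every point with non-trivial stabilizer lies in $T^*\Sigma$. Thus the singularities of $X_\Sigma/S_3$ are locally $\C^2\times(\C^2/\pm1)$ or $T^*\C^2/S_3$. Take the Proj of the algebra generated by the sheaf of anti-invariant functions. Locally this is the Hilbert scheme resolution [Ha], so it is smooth and crepant. It contains the resolved cotangent bundle of our pair, with complement of codimension two. Q.E.D.
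\vspace{0.2cm}

{\bf Problem}: (1) {\em Let $Y$ be a conical symplectic variety of arbitrary weight with a resolution. Does $Y$ carry a grading of weight one, possibly with $R_0\ne\C$?}

(2) {\em For $n=2$, determine all the boxes in Theorem 2.4, and decide which pairs present the same variety.}

A positive answer to (1) would make Theorem 1.3 apply to every conical symplectic resolution. As for (2), the conditions of Theorem 3.1 are necessary, but we do not claim that they are sufficient.

\end{document}
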